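# Granular flow down an inclined plane: normal stresses and the limit of Bagnold scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of chute flow find a steady state with constant packing fraction and velocity proportional to $h^{3/2}$, where $h$ is the layer thickness. They also find that the normal stress in the vorticity direction is 15–20% smaller than the other two. We show that this deficit destabilizes the steady state of thick, wide layers. For an arbitrary local constitutive law with Bagnold scaling, subject to explicit inequalities on its coefficients, we prove that every sufficiently thick layer is linearly unstable to longitudinal rolls. The rolls grow on the time scale on which the Bagnold profile forms. Their threshold wavenumber is asymptotically proportional to $d/h^2$, where $d$ is the grain diameter, with a coefficient fixed by steady simple shear alone. Without the deficit, dilatancy produces no such threshold.

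## I. INTRODUCTION

Rigid grains have no time scale of their own. If the stress in a granular flow is determined locally, it must therefore be quadratic in the strain rate $\dot\gamma$, as Bagnold proposed [1]. Together with force balance, this fixes the steady flow down a rough incline. It does not tell us whether that flow is stable.

Silbert et al. [2] simulated such flows in periodic cells 10–20 grains wide. Between the angle of repose $\theta_r$ and a maximum angle $\theta_{max}$, they obtained a stable state with constant bulk packing fraction $\phi$ and velocity proportional to $h^{1.52\pm0.05}$. They found no upper limit on the thickness. With $x$ along the flow and $z$ normal to the base, they also measured
$$
\chi=\frac{\sigma_{zz}-\sigma_{xx}}{\sigma_{zz}},\qquad \nu=\frac{\sigma_{zz}-\sigma_{yy}}{\sigma_{zz}},
$$
and found $\chi$ small and $\nu\approx0.15$–$0.20$.

Both observations have since been incorporated into continuum theory. The exponent $3/2$ follows from dimensional analysis and the $\mu(I)$ rheology [3], and the departures in thin layers are described by nonlocal models [4]. Second-order laws account for $\chi$ and $\nu$ [5]. They predict surface curvature and secondary vortices when these are *forced* by side walls or a curved base [6–8]. The closest analysis to ours is that of Gadal, Johnson and Gray [7]. We use a similar shallow scaling, but keep at leading order the inertial feedback of the vortices on the main flow.

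Several instabilities are also known. Fast layers develop roll waves, which require a long chute [9]. Some local laws are ill-posed at short wavelengths [10]. Longitudinal vortices in rapid flows have been traced to a density inversion [11], and have also been modeled through partial fluidization [12]. Normal stresses can destabilize viscoelastic shear flows [13] and suspension films [14]. Finally, *dense* granular layers form longitudinal stripes spontaneously [15], and the origin of dense secondary flows is still debated [8]. To our knowledge, no roll instability has been derived for the constant-density Bagnold state.

We derive one here. Let $\rho_s$ be the density of the grain material, $\mu=\sigma_{xz}/\sigma_{zz}$ the stress ratio, and $I=\dot\gamma d\sqrt{\rho_s/\sigma_{zz}}$ the inertial number. Steady simple shear defines
$$
m=\frac{d\ln\mu}{d\ln I},\qquad n=\frac{d\ln|\nu|}{d\ln I},\qquad b=-\frac{d\ln\phi}{d\ln I}.
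$$
At the tilt angle considered, we assume $m>0$ and
$$
0<\nu\le\tfrac14,\qquad -\tfrac12\le n\le1,\qquad 0\le(1-\nu)b\le\tfrac34\nu. \tag{1}
$$
For the values of $\nu$ in Ref. [2], this allows $b$ up to $0.13$. If $\phi$ falls linearly with $I$ from its measured maximum $0.59$, that covers all $\phi\ge0.53$.

For a disturbance with wavenumber $k$ along $y$, define
$$
R=\frac{\phi I^2}{\mu^2m}\,\frac{k^2h^4}{d^2},\qquad t_r=\frac{\Gamma h}{mg\sin\theta}, \tag{2}
$$
where $\Gamma$ is the shear rate at the base. The time $t_r$ is the momentum diffusion time across the layer.

**Theorem.** *Take any local law of Sec. II satisfying (1). There are numbers $0<R_c<R_2\le\infty$, depending only on $\nu,n,b$, with the following properties.*

*(i) Fix a compact interval in $(R_c,R_2)$. For all sufficiently large $h$, every $k$ with $R$ in this interval gives an $x$-independent eigenmode of the Bagnold flow with real growth rate $\lambda>0$. The product $\lambda t_r$ lies between positive constants independent of $h$.*

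*(ii) The smallest positive wavenumber $k_c$ of a steady $x$-independent mode satisfies*
$$
\lim_{h\to\infty}\frac{k_ch^2}{d}=\frac{\mu}{I}\sqrt{\frac{mR_c}{\phi}}. \tag{3}
$$

The stable region in the $(\theta,h)$ plane is thus bounded above in $h$ for wide flows, even in a periodic cell too short to hold roll waves.

Section II sets out the model and its linearization. Section III proves the theorem and estimates $R_c$. Section IV isolates the role of the normal stresses, and Sec. V gives our conclusions.

## II. CONTINUUM METHODOLOGY

Let $T$ be the Cauchy stress, positive in tension, and let $L_{ij}=\partial_ju_i$. We take
$$
T=\rho_sd^2F(L,\phi),\qquad F(\alpha L,\phi)=\alpha^2F(L,\phi),\qquad F(OLO^T,\phi)=OF(L,\phi)O^T \tag{4}
$$
for all $\alpha>0$ and all orthogonal $O$. The symmetric tensor $F$ is differentiable at simple shear. It may depend on the spin measured in the frame of the chute, which permits $\chi\ne0$.

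In simple shear, $T_{xy}=T_{yz}=0$ by reflection symmetry, and
$$
-T_{zz}=P=\rho_sd^2\dot\gamma^2/I^2,\quad T_{xz}=\mu P,\quad -T_{yy}=(1-\nu)P,\quad -T_{xx}=(1-\chi)P.
$$
Here $I,\mu,\nu,\chi$ are functions of $\phi$, and we take $I$ to be decreasing.

In a steady uniform layer, force balance gives $\mu=\tan\theta$. This selects constant values of $\phi$ and $I$. With $\rho=\rho_s\phi$, $G=\rho g\cos\theta$ and $s=1-z/h$,
$$
P=Ghs,\qquad \dot\gamma=\Gamma s^{1/2},\qquad \Gamma=\frac Id\sqrt{\phi gh\cos\theta}. \tag{5}
$$
This is the familiar Bagnold state, with surface velocity $\frac23\Gamma h\propto h^{3/2}$.

We add an $x$-independent velocity perturbation $(u,v,w)$, and write $\delta\phi=-b\phi j$ and $\delta p=-\delta T_{zz}$. Thus $j=\delta I/I$. Subscripts on velocities denote derivatives.

Most of the stress response is fixed by symmetry. The perturbations $u_z$ and $j$ change one simple shear into another. The perturbation $u_y$ rotates the simple shear about $x$ through the angle $u_y/\dot\gamma$, and $v_z$ rotates it about $z$ through $v_z/\dot\gamma$. Reflection in $y$ and homogeneity fix the form of the remaining terms:
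$$
\begin{aligned}
\delta p&=2P(u_z/\dot\gamma-j)+(P/\dot\gamma)(c_1w_z+c_2v_y),\\
\delta T_{xz}&=\mu\,\delta p+\mu mPj+\mu(P/\dot\gamma)(c\,w_z+c_3v_y),\\
\delta T_{yy}&=-(1-\nu)\delta p+\nu nPj+(P/\dot\gamma)(c_4w_z+c_5v_y),\\
\delta T_{yz}&=(P/\dot\gamma)(\mu v_z-\nu u_y+c_6w_y),\\
\delta T_{xy}&=(P/\dot\gamma)\,[\mu u_y+(\chi-\nu)v_z+c_7w_y].
\end{aligned}\tag{6}
$$

The constants $c_1,\dots,c_7$ are arbitrary. We assume only $c\ge0$, meaning that stretching along $z$ at fixed density does not lower the stress ratio. A deviatoric stress proportional to the deviatoric strain rate, for example, gives $c=4\mu/3$. Incompressible laws have a linearization of the same form with $b=0$, and we include them.

The conservation laws are
$$
\begin{aligned}
b\,\partial_tj&=v_y+w_z,\\
\rho(\partial_tu+\dot\gamma w)&=\partial_y\delta T_{xy}+\partial_z\delta T_{xz}-\mu Gbj,\\
\rho\,\partial_tv&=\partial_y\delta T_{yy}+\partial_z\delta T_{yz},\\
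\rho\,\partial_tw&=\partial_y\delta T_{yz}-\partial_z\delta p+Gbj.
\end{aligned}\tag{7}
$$
The velocity vanishes at the base. At the free surface, displaced by $\zeta$, we have $\delta p=G\zeta$, $\delta T_{xz}=\mu G\zeta$, $\delta T_{yz}=0$ and $\partial_t\zeta=w$.

Put $\kappa=kh$, $\varepsilon=\kappa^2$ and $\lambda=\varepsilon\Gamma\omega/\mu$, so that $\lambda t_r=R\omega$. Omitting the factor $e^{\lambda t}$, we seek modes
$$
\begin{gathered}
\Big(\frac{u}{\Gamma h},\ -\frac{\mu w}{\varepsilon\Gamma h},\ \frac{\delta p}{Gh},\ \frac{\delta T_{xz}-\mu\delta p}{\mu mGh},\ \frac{\delta I}{I}\Big)=(a,W,\Pi,q,j)\cos ky,\\
\Big(\frac{\mu v}{\kappa\Gamma h},\ \frac{\delta T_{yz}}{\kappa Gh},\ \frac{\delta T_{xy}}{\kappa Gh}\Big)=(V,S,N)\sin ky.
\end{gathered}
$$
The amplitudes are functions of $s$, and primes denote $d/ds$. Adding $\mu$ times the $z$-momentum equation to the $x$-momentum equation removes gravity from the latter. Equations (6) and (7) become, without approximation,
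$$
\begin{aligned}
W'&=-V+b\omega j,\\
a'&=-s^{-1/2}(sj+\Pi/2)+\varepsilon(c_1W'+c_2V)/(2\mu),\\
V'&=-s^{-1/2}S+\nu a+\varepsilon c_6W/\mu,\\
\Pi'&=-bj-\varepsilon(S+mR\omega W),\\
S'&=(1-\nu)\Pi-\nu nsj-mR\omega V-\varepsilon s^{1/2}(c_4W'+c_5V)/\mu,\\
q'&=R(s^{1/2}W-\omega a+\varepsilon\omega W)+\varepsilon(N+\mu S)/(\mu m),
\end{aligned}\tag{8}
$$
with
$$
\begin{gathered}
N=s^{1/2}\big[-\mu a-(\chi-\nu)V'/\mu+\varepsilon c_7W/\mu\big],\\
\Big(s+\frac{\varepsilon cb\omega}{\mu m}s^{1/2}\Big)j=q+\frac{\varepsilon(c-c_3)}{\mu m}s^{1/2}V.
\end{gathered}\tag{9}
$$
The boundary conditions are
$$
q=S=W+\omega\Pi=0\quad(s=0),\qquad a=V=W=0\quad(s=1). \tag{10}
$$
An eigenmode is a nonzero solution whose velocities and tractions are continuous on $[0,1]$.

The surface is a singular point of (8), but we can integrate from it. Let $\mathbf y=(a,V,W,\Pi,S)$, and let $(\omega,R,\varepsilon)$ lie in a compact subset of $[0,\infty)^3$. Since $s^{1/2}V'$ is a bounded combination of the components of $\mathbf y$, so is $q'$. Hence $|q(s)|\le Cs\max_{[0,s]}|\mathbf y|$, where $C$ denotes a generic constant. Because $cb\omega\ge0$, Eq. (9) gives $|j|\le|q|/s+Cs^{-1/2}|V|$. Therefore
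$$
|\mathbf y'(s)|\le Cs^{-1/2}\max_{[0,s]}|\mathbf y|.
$$

The $l$th term of the Picard series is then at most $|\mathbf y(0)|(2C\sqrt s)^l/l!$. Each choice of $(a,V,\Pi)$ at $s=0$ determines a unique solution obeying the surface conditions. By dominated convergence, this solution is continuous in $(\omega,R,\varepsilon)$. At $\varepsilon=0$ the terms of the series are polynomials in $R$ and $s^{1/2}$, and the sum is analytic in both.

Let $\mathsf J$ be the real $3\times3$ matrix taking $(a,V,\Pi)$ at $s=0$ to $(a,V,W)$ at $s=1$. Eigenmodes correspond exactly to zeros of the continuous function
$$
E(\omega,R,\varepsilon)=-\det\mathsf J.
$$

At $R=\varepsilon=0$, $\Pi$ is constant and the upper left $2\times2$ block of $\mathsf J$ has determinant one. Taking $\Pi=1$ and $a(1)=V(1)=0$ gives $a=1-s^{1/2}$, $V'=\nu-s^{1/2}$ and $W(1)=-\omega+\int_0^1sV'ds$. Thus
$$
E(\omega,0,0)=\omega+\tfrac25-\tfrac\nu2. \tag{11}
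$$
Without inertia, long ridges decay.

## III. RESULTS: VELOCITY AND DENSITY PERTURBATIONS

At fixed $R$, Eq. (2) gives $\varepsilon\propto(d/h)^2$, so thick layers are governed by $\varepsilon=0$. In that limit $\chi$ and all the constants $c,c_i$ disappear, and $j=q/s$. In terms of $U=a+s^{1/2}\Pi$ and $X=W+\omega\Pi$, we obtain
$$
\begin{aligned}
X'&=-V,& V'&=-s^{-1/2}S+\nu(U-s^{1/2}\Pi),\\
\Pi'&=-bq/s,& S'&=(1-\nu)\Pi-\nu nq-mR\omega V,\\
U'&=-(1+b)s^{-1/2}q,& q'&=R(s^{1/2}X-\omega U).
\end{aligned}\tag{12}
$$
Writing $M=\Pi(1)$, the boundary conditions are
$$
X(0)=q(0)=S(0)=0,\qquad V(1)=0,\quad U(1)=M,\quad X(1)=\omega M. \tag{13}
$$

### A. Kinematics of steady rolls

Set $\omega=0$, so that $X=W$. Consider the functions $W=s(1-s)^2f$ with $f\in C[0,1]$, normed by $\max|f|$. Given such a function, define
$$
\begin{gathered}
q=\int_0^st^{1/2}W\,dt,\qquad \Pi=M+b\int_s^1\frac qt\,dt,\qquad U=M+(1+b)\int_s^1\frac{q}{t^{1/2}}\,dt,\\
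S=\int_0^s[(1-\nu)\Pi-\nu nq]\,dt,\qquad Y=\frac Ss+\nu\Pi-\frac{\nu U}{s^{1/2}},\\
(KW)(s)=\int_s^1(t-s)\,t^{1/2}Y\,dt.
\end{gathered}
$$
We choose $M$ so that $(KW)(0)=\int_0^1s^{3/2}Y\,ds=0$. Then (12) and (13) are equivalent to
$$
W=R\,KW. \tag{14}
$$

To find $M$, put $B=(1-\nu)b$ and $\beta=B-\nu n$, and exchange the order of integration. The three terms of $Y$ give
$$
\int_0^1s^{3/2}Y\,ds=\big(\tfrac25-\tfrac\nu2\big)M+\int_0^1q\Big[\tfrac23\big(B-\tfrac25Bt^{3/2}-\nu n(1-t^{3/2})\big)+\tfrac25\nu bt^{3/2}-\tfrac\nu2(1+b)t^{3/2}\Big]dt.
$$
Hence
$$
\big(\tfrac25-\tfrac\nu2\big)M=\int_0^1q\psi\,dt,\qquad \psi=-\tfrac23\beta(1-t^{3/2})+\big(\tfrac\nu2+\tfrac{\nu b}{10}-\tfrac25B\big)t^{3/2}. \tag{15}
$$
The map $W\mapsto(KW)''=s^{1/2}Y$ is bounded into the Hölder space $C^{1/2}[0,1]$, so $K$ is compact.

We now show that $K$ is strongly positive. Let $W\ge0$ be nonzero and put $Q(s)=\int_0^sq\,dt$. Then $q$ is nonnegative and nondecreasing, so $q\ge Q/s$. By (1),
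$$
\psi\ge\nu\big[-\tfrac56(1-t^{3/2})+\tfrac15t^{3/2}\big].
$$
The bracket is increasing and has mean $-21/50$. Chebyshev's integral inequality and $\nu\le1/4$ give
$$
M\ge-\frac{21\nu/50}{2/5-\nu/2}\,Q(1)\ge-\tfrac25Q(1).
$$
It follows that
$$
U(s)\ge-\tfrac25Q(1)+\int_s^1q\,dt\ge-\tfrac25Q(s). \tag{16}
$$

Since $sS'-S=-\beta Q-\nu nsq$, differentiation of $Y$ gives
$$
\begin{aligned}
sY'&=\nu(1-n)q-\beta\frac Qs+\frac{\nu U}{2s^{1/2}}\\
&\ge\nu(1-n)\Big(q-\frac Qs\Big)+\Big(\frac45\nu-B\Big)\frac Qs\ \ge\ \frac{\nu}{20}\frac Qs.
\end{aligned}\tag{17}
$$
Thus $Y$ is nondecreasing, and strictly increasing near $s=1$. Its weighted mean is zero, so $Y(1)>0$ and $Y$ changes sign once, at some $s_0\in(0,1)$.

On $[s_0,1)$ the defining integral shows that $KW>0$, and $(KW)''(1)>0$. On $[0,s_0]$ the function $KW$ is concave and vanishes at zero, so it is at least $s\,(KW)(s_0)/s_0$. Therefore $KW/[s(1-s)^2]$ is strictly positive on all of $[0,1]$.

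We use the Krein–Rutman theorem in the following form [16]. If a compact operator maps every nonzero element of a solid closed cone into its interior, then its spectral radius is a positive, algebraically simple eigenvalue, with an eigenvector in that interior. We define $1/R_c$ to be the spectral radius of $K$. By (14), $R_c$ is the first positive zero of $E(0,R,0)$.

This zero is simple. Indeed, the kernel of $\mathsf J(R_c)$ is spanned by one vector $e_0$. If the derivative of $\det\mathsf J$ vanished there, we could find $e_1$ with $\mathsf Je_1+(\partial_R\mathsf J)e_0=0$. Take the solution with surface data $e_0+(R-R_c)e_1$ and differentiate it at $R_c$. The derivative obeys all the boundary conditions, and its component $W_1$ satisfies
$$
(1-R_cK)W_1=W_0/R_c,
$$
where $W_0$ is the eigenfunction. This contradicts algebraic simplicity.

Let $R_2$ be the next zero, or infinity if there is none. With (11), we have shown that
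$$
E(0,R,0)>0\ \ (0\le R<R_c),\qquad E(0,R,0)<0\ \ (R_c<R<R_2). \tag{18}
$$

The critical mode has $W>0$, so a single row of rolls fills the depth. By (16), $U(0)>0$, so the surface moves faster where material sinks. If $B\le\nu n$, Eq. (15) gives $\Pi(0)\ge M>0$, and the sinking regions lie beneath crests. This is the arrangement reported for dense stripes in Ref. [15].

### B. Bound on the growth rate

Fix $R_1>0$. We show that there is an $\omega_0$ with
$$
E(\omega_0,R,0)>0\qquad(0\le R\le R_1). \tag{19}
$$
By (11) and continuity, it is enough to exclude nonzero real solutions of (12) and (13) for large $\omega$, uniformly in $0<R\le R_1$.

Let $\|\cdot\|$ denote the $L^2(0,1)$ norm. From $X=-\int_0^sV\,dt$ we have $|X|\le\|V\|$ and $|M|\le\|V\|/\omega$. Multiply the equation for $q'$ by $A=U-M$ and integrate by parts:
$$
(1+b)\int_0^1s^{-1/2}q^2ds+R\omega\|A\|^2=R\int_0^1(s^{1/2}X-\omega M)A\,ds\le2R\|V\|\|A\|.
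$$
Thus $\|A\|\le2\|V\|/\omega$ and $\int_0^1 s^{-1/2}q^2ds\le4R\|V\|^2/\omega$. The Cauchy–Schwarz inequality also gives
$$
|\Pi-M|^2\le2b^2s^{-1/2}\int_0^1t^{-1/2}q^2dt.
$$
For $\omega\ge1$, therefore,
$$
\|U\|+\|\Pi\|+\|q\|\le C\omega^{-1/2}\|V\|. \tag{20}
$$

Next multiply the equation for $S'$ by $V$, and put $D=\int_0^1s^{1/2}V'^2ds$. Since $S=s^{1/2}(\nu a-V')$,
$$
D+mR\omega\|V\|^2=\nu\int_0^1s^{1/2}aV'ds+\int_0^1[(1-\nu)\Pi-\nu nq]V\,ds.
$$
The condition $V(1)=0$ implies $\|V\|^2\le2D$. By (20), the right side is at most $C\omega^{-1/2}D$. For large $\omega$ this forces $V=0$, and then the whole solution vanishes. This proves (19).

### C. Dependence on thickness

Take a compact interval in $(R_c,R_2)$, and choose $R_1$ above it. By (18), (19) and uniform continuity, there are $\omega_1\in(0,\omega_0)$ and $\varepsilon_0>0$ such that
$$
E(\omega_1,R,\varepsilon)<0<E(\omega_0,R,\varepsilon)
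$$
throughout the interval whenever $\varepsilon<\varepsilon_0$. The full problem (8)–(10) therefore has an eigenvalue $\omega\in(\omega_1,\omega_0)$.

For a given layer,
$$
\varepsilon=\frac{\mu^2m}{\phi I^2}\Big(\frac dh\Big)^2R, \tag{21}
$$
which is less than $\varepsilon_0$ once $h$ is large. Since $\lambda t_r=R\omega$, part (i) of the theorem follows.

For part (ii), fix a small $\eta>0$. Along the line (21), for large $h$, the function $E(0,R,\varepsilon)$ is positive on $[0,R_c-\eta]$ and negative at $R_c+\eta$. Its first zero thus tends to $R_c$, which is Eq. (3). ∎

A periodic cell of width $L_y$ admits $k=2\pi l/L_y$ for integer $l$. The unstable interval in $k$ has length proportional to $d/h^2$. Hence a sufficiently thick layer is unstable in every cell with $L_y\ge Ch^2/d$, whatever the length of the cell.

### D. Dependence on material parameters

The threshold is especially simple when $n=b=0$. With $r=\nu R$, the steady problem becomes
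$$
(s^{1/2}W''')'=r\,s^{1/2}W,\qquad W(0)=W(1)=W'(1)=0,\qquad W''(1)=(1-\nu)\Pi,
$$
where $\Pi=2\lim_{s\to0}s^{1/2}W'''$. The three solutions vanishing at the surface are
$$
W_\alpha=\sum_{l\ge0}r^ls^{\alpha+4l}\prod_{i=0}^{l-1}g(\alpha+4i),\qquad g(x)=\frac1{(x+\frac32)(x+2)(x+3)(x+4)},
$$
for $\alpha=1,2,\frac52$. They have $\Pi=0,0,\frac{15}4$, respectively.

Steady modes are the zeros of the determinant $\Delta(r)$ with columns $\big(W_\alpha(1),\,W_\alpha'(1),\,W_\alpha''(1)-(1-\nu)\Pi\big)$. We have $\Delta(0)=-3+15\nu/4<0$. Five terms of each series, summed by hand, give
$$
\Delta(100)\simeq\begin{vmatrix}1.6871&1.2425&1.1577\\4.5180&3.4729&3.5343\\14.8162&9.5429&5.7856+\frac{15}4\nu\end{vmatrix}\simeq-0.07+0.92\nu,
$$
and similarly $\Delta(90)\simeq-0.35+1.19\nu$. For $0.1\le\nu\le0.25$ there is therefore a zero between $90$ and $100$, and
$$
R_c<100/\nu. \tag{22}
$$

As an illustration, take $\theta=24^\circ$ and $\theta_r=19.4^\circ$ [2]. A linear $\mu(I)$ then gives $m\approx0.21$. With the representative values $\phi=0.56$, $I=0.2$ and $\nu=0.175$, the zero just located corresponds to $kh\approx32\,d/h$. The wavelength is about $0.2\,h^2/d$, or $2000d$ at $h=100d$. Such modes could not fit in the cells of Ref. [2]. These numbers use the asymptotic formula (3), and are only indicative at that thickness.

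## IV. RESULTS: STRESS ANALYSIS

### A. Equal normal stresses

Dilatancy is a competing explanation for dense secondary flows [8]. We show that it cannot produce the present threshold by itself: *if $\nu\equiv0$, then $E(0,R,0)>0$ for all $R\ge0$ and $b\ge0$.*

By (11), it suffices to exclude steady modes. These satisfy
$$
W''=s^{-1/2}S,\qquad S'=\Pi,\qquad \Pi'=-bq/s,\qquad q'=Rs^{1/2}W,
$$
with $W=S=q=0$ at $s=0$ and $W=W'=0$ at $s=1$. If $bR=0$, then $W''=\Pi s^{1/2}$ with $\Pi$ constant, and the boundary conditions force the solution to vanish.

Suppose $bR>0$. A nonzero mode has $W\not\equiv0$. By analyticity in $s^{1/2}$, $W$ has a finite number $\ell$ of sign changes, and we may take it positive near zero. Then $q$ starts positive and has at most $\ell$ sign changes. Hence $\Pi$ has at most $\ell$ sign changes if it starts negative, and at most $\ell+1$ if it starts positive. Since $S(0)=0$, $W''$ starts with the sign of $\Pi$ and obeys the same bounds.

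On the other hand, $W'$ starts positive, changes sign at least $\ell+1$ times, and vanishes at $s=1$. By Rolle's theorem, $W''$ has at least $\ell+1$ sign changes, and at least $\ell+2$ if it starts positive. Both cases are contradictory, which proves the claim.

### B. Bulk rheology

The instability mechanism does not require gravity or a free surface. *For any law (4) with $b>0$, $\nu\neq0$ and $n<1$, unbounded uniform shear is linearly unstable at long wavelengths.* Neither (1) nor the condition on $c$ is needed here.

Take perturbations proportional to $e^{\lambda t+i(k_yy+k_zz)}$ in (6) and (7), with $G=0$ and with $P$ and $\dot\gamma$ constant. Let $k^2=k_y^2+k_z^2$. In the variables $(j,ku/\dot\gamma,v,w)$, the ratio $\lambda/k$ is an eigenvalue of a $4\times4$ matrix that has a finite limit as $k\to0$ in a fixed direction.

In this limit, put $(\xi_y,\xi_z)=(v,w)/\lambda$. Then $u=-\dot\gamma\xi_z$ and $bj=\nabla\cdot\xi$, while
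$$
\delta T_{zz}=2P(\partial_z\xi_z+j),\qquad \delta T_{yz}=\nu P\partial_y\xi_z,\qquad \delta T_{yy}=2(1-\nu)P\partial_z\xi_z+\kappa_0Pj,
$$
where $\kappa_0=2-2\nu+\nu n$. Momentum balance becomes $\rho\lambda^2\xi=-P\mathsf A\xi$, with
$$
\mathsf A=\begin{pmatrix}\kappa_0k_y^2/b&(\kappa_0/b+2-\nu)k_yk_z\\2k_yk_z/b&\nu k_y^2+2(1+1/b)k_z^2\end{pmatrix},\qquad
\det\mathsf A=\frac{\nu k_y^2}{b}\big[\kappa_0k_y^2-2(1-n)k_z^2\big]. \tag{23}
$$

If $\nu>0$, the determinant is negative for small nonzero $k_y/k_z$. If $\nu<0$, then $\kappa_0>0$ and it is negative at $k_z=0$. In either case $\mathsf A$ has a negative eigenvalue, so the limiting matrix has a positive one. By continuity of eigenvalues, $\operatorname{Re}\lambda>0$ for all small $k$ in that direction.

The feedback has two steps. Sinking material carries high velocity downward and forms a streak, which is the classical lift-up effect [17]. The streak tilts the shear planes, and with them the direction of the excess normal stress $\nu P$. For the observed sign of $\nu$ and sufficiently flat rolls, the resulting force reinforces the sinking motion.

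## V. CONCLUSIONS

The Bagnold profile and the deficit in $\sigma_{yy}$ were found in the same simulations. We have shown that the second limits the range of the first. In any local rheology of the class considered, the constant-density state with velocity proportional to $h^{3/2}$ is unstable in sufficiently thick and wide layers, at every angle where (1) holds. The long-wave threshold is given by Eq. (3). It depends on $\nu$ but not on $\chi$, and it disappears when $\nu\equiv0$.

The result has definite limits. It is a linear theorem about local continuum laws, and it omits memory effects and the nonlocal layers at the surface and the base. We have not computed the smallest unstable thickness, excluded oscillatory modes below $R_c$, or determined the velocity law after the rolls saturate. The resemblance to the stripes of Ref. [15] is so far qualitative.

Equation (3) has no adjustable parameters once the simple-shear functions are measured. It can be tested in particle simulations with a cell that is short along the flow and wide across it.
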